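\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\guardset}{\mathcal{G}}
\newcommand{\polygon}{\mathcal{P}}
\newcommand{\slanted}{\mathcal{Q}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\NP}{\textsf{NP}}

\title{The Dispersive Art Gallery Problem Is Hard Without Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{Dispersive Art Gallery Problem} asks for vertex guards that see a whole polygon and are pairwise far apart. Rieck and Scheffer proved that distance $3$ can be achieved in every simple polyomino, under rectangular visibility and $L_1$-geodesics. The known hardness results, for distance $5$ and later for distance $4$, require holes.

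We determine the complexity in simple polyominoes for every distance: the problem is \NP-complete for each fixed $\ell\geq 4$. In fact, it is \NP-hard to distinguish optimum $3$ from an arbitrarily large optimum, and to approximate the optimum within $N^{1/2-\varepsilon}$ for $N$ cells.

The reduction carries over to simple polygons with straight-line visibility, Euclidean geodesics, and vertex distances of at least $1$. There we obtain \NP-completeness for every fixed rational $\ell>2$. This proves a conjecture of Fekete, Mitchell, Rieck, Scheffer, and Schmidt, with the best possible threshold.
\end{abstract}

\section{Introduction}

Does a gallery become easier to guard when it has no holes? If we minimize the number of guards in an orthogonal polygon under rectangular visibility, it does. That problem is \NP-hard with holes~\cite{BM} and solvable in polynomial time without them~\cite{WK}.

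Now suppose that cameras are cheap, but that a single local incident should not disable several of them. Then the distance between the guards matters, and their number does not. This leads to the following problem, studied by Rieck and Scheffer~\cite{RS}.

\begin{description}
\item[Dispersive Art Gallery Problem] The input is a polygon $\polygon$ and a number $\ell$. Is there a set of vertices that together see all of $\polygon$ and have pairwise geodesic distance at least $\ell$?
\end{description}

The known reductions for this problem turn a planar graph into a network of corridors, so the faces of the graph become holes. The known exact algorithms are dynamic programs for special hole-free shapes. One might therefore expect that holes are again the source of the difficulty. We show that the problem is hard without them.

\subsection{Our contributions}

\begin{itemize}
\item In simple polyominoes, the problem is \NP-complete for every fixed $\ell\geq4$, see Theorem~\ref{thm:main}. Distances between vertices are integers and distance $3$ is always achievable~\cite{RS}, so this settles all values of $\ell$.
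\item In simple polyominoes with $N$ cells, it is \NP-hard to approximate the optimum within a factor of $N^{1/2-\varepsilon}$, see Corollary~\ref{cor:approx}.
\item In simple polygons with straight-line visibility and vertex distances of at least $1$, the problem is \NP-complete for every fixed rational $\ell>2$, see Theorem~\ref{thm:polygons}. Here distance $2$ is always achievable~\cite{FMRSS}, so this threshold is optimal as well.
\item Every polyomino, with or without holes, allows distance $2$, see Theorem~\ref{thm:two}. For polyominoes, only the case of $\ell=3$ with holes remains open.
\end{itemize}

\subsection{Previous work}

Rieck and Scheffer~\cite{RS} showed that every simple polyomino has a guard set with pairwise distances of at least $3$, and that this bound is tight. They proved \NP-completeness for $\ell=5$ in polyominoes with holes, and gave an exact algorithm for tree-shaped polyominoes. Among their open questions are the complexity for $\ell=4$ and the complexity in simple polyominoes.

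Fekete, Kobbe, Krupke, Mitchell, Rieck, and Scheffer~\cite{FKKMRS} answered the first question by proving \NP-completeness for $\ell=4$, again with holes. They also obtained worst-case bounds for office-like polygons, and a polynomial-time algorithm for a hole-free subclass of these. Theorem~\ref{thm:main} answers the second question.

Fekete, Mitchell, Rieck, Scheffer, and Schmidt~\cite{FMRSS} considered straight-line visibility and Euclidean geodesics in polygons whose vertices have pairwise geodesic distance at least $1$. They proved that distance $2$ is always achievable in simple polygons, and \NP-complete to decide in polygons with holes. They conjectured \NP-completeness in simple polygons for some sufficiently large $\ell>2$, and asked for constant-factor approximations. Theorem~\ref{thm:polygons} confirms the conjecture and rules out such approximations unless $\textsf{P}=\NP$.

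We use several ideas from earlier reductions. Small niches that exclude nearby vertices, and corridors that must be guarded from one of their ends, appear in~\cite{RS,FKKMRS}. Letting lines of sight cross inside a common room is familiar from hardness proofs for the classic problem in simple polygons~\cite{LL,SH}. Our main new ingredient is a layout of nested rooms in which horizontal and vertical lines of sight suffice, and in which all conflicts are confined to small clusters that lie arbitrarily far apart.

\subsection{Preliminaries}

All polygons are closed sets. A \emph{polyomino} $\polygon$ is an edge-connected union of finitely many unit grid squares, called \emph{cells}. It is \emph{simple} if it has no holes. Except in Section~\ref{sec:polygons}, we use \emph{$r$-visibility}: two points \emph{see} each other if the axis-parallel rectangle they span lies in $\polygon$. Thus every point of an axis-parallel rectangle $R\subseteq\polygon$ sees all of $R$. The \emph{distance} of two points is the $L_1$-length of a shortest path between them in $\polygon$.

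A \emph{guard set} is a set of vertices that together see $\polygon$. Its \emph{dispersion distance} is the smallest distance between two of its guards, or $\infty$ if there is only one guard. We write $\opt(\polygon)$ for the largest dispersion distance of a guard set.

\section{A worst-case bound for all polyominoes}

We first dispose of small distances, for which holes make no difference.

\begin{theorem}\label{thm:two}
Every polyomino has a guard set with dispersion distance at least $2$.
\end{theorem}

\begin{proof}
Scan the vertices by increasing $x+y$, and select a vertex $v$ unless $v-(1,0)$ or $v-(0,1)$ has been selected. Any two selected vertices have distance at least $2$. It suffices to show that every maximal rectangle $M\subseteq\polygon$ contains one of them.

By maximality, some cell directly above $M$ is missing from $\polygon$. Let $v_1$ be the lower right corner of the rightmost such cell. Likewise, let $v_2$ be the upper left corner of the topmost missing cell directly to the right of $M$. If one of $v_1,v_2$ differs from the upper right corner of $M$, it is a reflex vertex of $\polygon$. Otherwise that corner is a vertex. In both cases we have found a vertex $v$ that is the upper right corner of a cell of $M$. Hence $M$ contains $v$, $v-(1,0)$, and $v-(0,1)$, and one of these points is selected.
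\end{proof}

\section{Computational complexity}\label{sec:hardness}

This section proves our main result.

\begin{theorem}\label{thm:main}
For every integer $L\geq4$, it is \NP-hard to distinguish simple polyominoes with $\opt\leq3$ from simple polyominoes with $\opt\geq L$. In particular, for every fixed $\ell\geq4$, the \textsc{Dispersive Art Gallery Problem} is \NP-complete in simple polyominoes.
\end{theorem}

Membership in \NP{} is known~\cite{RS,FKKMRS}, since coverage and distances can be checked in polynomial time. For the hardness we introduce an intermediate problem, describe the gadgets, and then prove that the reduction is correct.

\subsection{Outline of the reduction}

An instance of \textsc{Two-Page Assignment} consists of \emph{wires} $1,\dots,n$ and two partitions of the wires into \emph{blocks}, the \emph{upper} partition $\Pi^+$ and the \emph{lower} partition $\Pi^-$. Each partition is \emph{noncrossing}: there are no $i<j<k<l$ with $i,k$ in one of its blocks and $j,l$ in another. Every block is labeled as a \emph{clause} or as a \emph{fork}. A fork consists of three consecutive wires. Its \emph{root} is the smallest of them for an upper fork, and the largest for a lower fork.

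We ask for an assignment $\sigma\colon\{1,\dots,n\}\to\{+,-\}$ that satisfies every block $B\in\Pi^s$, for $s\in\{+,-\}$, in the following sense.
\begin{itemize}
\item If $B$ is a clause, then $\sigma(i)\neq s$ for some $i\in B$.
\item If $B=\{i,j,k\}$ is a fork with root $i$ and $\sigma(i)=s$, then $\sigma(j)\neq s$ and $\sigma(k)\neq s$.
\end{itemize}

In the polyomino, a wire will be a vertical strip, and $\sigma$ will say whether it is guarded from above or from below. A block will be a room in which horizontal strips enforce its condition. A wire reaches its own room by passing through the rooms of the enclosing blocks. It crosses their horizontal strips far from any vertex, so no walls are needed to separate them, and no holes arise.

\begin{lemma}\label{lem:twopage}
\textsc{Two-Page Assignment} is \NP-hard.
\end{lemma}

\begin{proof}
De Berg and Khosravi~\cite{BK} proved that \textsc{3Sat} is \NP-complete for formulas with the following properties. Every clause has only positive or only negative literals. The formula comes with a crossing-free rectilinear drawing in which the variables lie on a horizontal line, the positive clauses and their edges lie above it, and the negative clauses and their edges lie below it. By repeatedly eliminating variables that occur with at most one sign, we may assume that every variable occurs with both signs.

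For a variable with $q$ negative occurrences, create the row of wires
\[
a_1,b_1,c_1,\ \dots,\ a_{q-1},b_{q-1},c_{q-1},\ a_q,b_q .
\]
For each $r<q$, add the upper fork $\{a_r,b_r,c_r\}$ and the lower clause $\{c_r,a_{r+1}\}$. Also add the upper clause $\{a_q,b_q\}$. We call $b_1,\dots,b_q$ the \emph{negative ports}. If these blocks are satisfied, then
\[
\sigma(b_r)=+\ \Rightarrow\ \sigma(a_r)=-\ \Rightarrow\ \sigma(c_{r-1})=+\ \Rightarrow\ \sigma(a_{r-1})=-\ \Rightarrow\ \cdots\ \Rightarrow\ \sigma(a_1)=- .
\]
Build a second row in the same way for the positive occurrences, but reverse its order and exchange upper and lower blocks. Identify its last wire with $a_1$. Its $b$-wires are the \emph{positive ports}. By symmetry, a positive port with value $-$ forces $\sigma(a_1)=+$.

Concatenate the rows of all variables in the order of the drawing. At each variable, match the positive and the negative ports with the corresponding edges from left to right. Every positive clause of the formula becomes an upper clause on its ports, and every negative clause becomes a lower clause. Now each wire lies in exactly one upper and one lower block. Both partitions are noncrossing, because the drawing has no crossings and all auxiliary blocks consist of consecutive wires.

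Given a satisfying $\sigma$, set a variable to true if and only if $\sigma(a_1)=+$. The implications above show that this satisfies the formula. Conversely, consider a satisfying truth assignment. For a true variable, give the value $+$ to the $a$-wires of both rows and $-$ to its other wires. For a false variable, do the opposite. This satisfies all blocks.
\end{proof}

\subsection{Setting up the gadgets}

Fix an instance with $n$ wires and an integer $L\geq4$. Put
\[
K=L+4,\qquad X=(30n+31)K,\qquad x_i=30iK .
\]
The \emph{strip of wire $i$} is $[x_i,x_i+K]\times\mathbb{R}$. The polyomino $\polygon$ consists of the \emph{hall} $[0,X]\times[-K,K]$, an upper part for $\Pi^+$, and a lower part for $\Pi^-$.

We only describe the upper part. For the lower part, reverse the order of the wires, apply the same construction to $\Pi^-$, and rotate the result by $180^\circ$ about the center of the hall. This rotation exchanges the strips of wires $i$ and $n+1-i$, so each wire has the same strip in both parts.

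\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.36]
\filldraw[fill=gray!15,thick] (-1,0)--(-1,1)--(-2,1)--(-2,3)--(-1,3)--(-1,2)--(0,2)--(0,7)--(-1,7)--(-1,6)--(-2,6)--(-2,8)--(6,8)--(6,6)--(5,6)--(5,7)--(4,7)--(4,2)--(5,2)--(5,3)--(6,3)--(6,1)--(5,1)--(5,0);
\draw[dashed] (-1,0)--(5,0);
\foreach \x/\y in {0/2,4/2,0/7,4/7} \filldraw[fill=white] (\x,\y) circle (.2);
\foreach \x/\y in {-1/2,5/2,-1/7,5/7} \fill (\x,\y) circle (.2);
\node at (2,1) {\scriptsize porch};
\node at (2,4.5) {\scriptsize neck};
\node at (2,7.45) {\scriptsize cap};
\node at (2,-1.3) {(a)};
\end{tikzpicture}\qquad
\begin{tikzpicture}[scale=.24]
\fill[gray!15] (0,0) rectangle (36,12);
\fill[gray!45] (0,4) rectangle (36,8);
\draw[thick] (0,0)--(0,3) (0,9)--(0,12)--(4,12) (11,12)--(15,12) (22,12)--(26,12) (33,12)--(36,12)--(36,9) (36,3)--(36,0);
\draw[dashed] (0,0)--(36,0);
\filldraw[fill=white,thick] (4,12)--(4,8)--(5,8)--(5,9)--(6,9)--(6,12);
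\filldraw[fill=white,thick] (15,12)--(15,4)--(17,4)--(17,12);
\filldraw[fill=white,thick] (26,12)--(26,8)--(27,8)--(27,9)--(28,9)--(28,12);
\foreach \x in {8,19,30} \draw[->] (\x,11.5)--(\x,14);
\draw[->] (.5,6)--(-2,6);
\draw[->] (35.5,6)--(38,6);
\foreach \x/\y in {5/8,6/9,15/4,17/4,27/8,28/9} \fill (\x,\y) circle (.28);
\node[below] at (5,8) {\small $p_i$};
\node[right] at (6,9.4) {\small $u_i$};
\node[below left] at (15.5,4) {\small $p_j$};
\node[below right] at (16.5,4) {\small $u_j$};
\node[below] at (27,8) {\small $p_k$};
\node[right] at (28,9.4) {\small $u_k$};
\node at (18,-2) {(b)};
\end{tikzpicture}
\caption{The gadgets, not to scale. (a) A terminal with its locked corners (white) and posts (black). (b) The room of a fork with its band (dark). Arrows lead into terminals.}
\label{fig:gadgets}
\end{figure}

\subsubsection*{Terminal gadget}

A terminal contains a corridor that cannot be guarded from its own corners, see Figure~\ref{fig:gadgets}(a). An upward \emph{terminal of length $\lambda\geq 8K$} is the union of
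\begin{itemize}
\item the \emph{porch} $[-1,K+1]\times[0,2]$,
\item the \emph{neck} $[0,K]\times[2,\lambda]$,
\item the \emph{cap} $[-1,K+1]\times[\lambda,\lambda+1]$, and
\item four \emph{hooks} $I\times J$, where $I\in\{[-2,-1],[K+1,K+2]\}$ and $J\in\{[1,3],[\lambda-1,\lambda+1]\}$.
\end{itemize}
It will meet the rest of $\polygon$ only along its \emph{base}, the bottom side of the porch. Its \emph{strip} is $[0,K]\times\mathbb{R}$. Each hook belongs to the nearest corner of the neck, and we call that corner \emph{locked}. The vertex of the hook at distance $1$ from this corner is its \emph{post}.

A \emph{flush terminal} is obtained by omitting the hook of the corner $(0,2)$ and the part of the porch with $x<0$. It has three locked corners, and $(0,2)$ is not a vertex.

\begin{lemma}\label{lem:hook}
A guard set with dispersion distance larger than $3$ contains no locked corner.
\end{lemma}

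\begin{proof}
One of the two cells of a hook has three sides on the boundary of $\polygon$. The maximal horizontal and vertical segments in $\polygon$ through its center both stay in the hook. Hence this center is seen only from the hook, and the hook contains a guard. Every vertex in the hook is different from the locked corner and has distance at most $3$ to it.
\end{proof}

\subsubsection*{Room gadget}

The \emph{span} of a block $B\in\Pi^+$ is the interval $[\min B,\max B]$. As $\Pi^+$ is noncrossing, either two blocks have disjoint spans, or one of them lies between two consecutive elements of the other. The \emph{depth} $d\geq1$ of $B$ is the number of upper blocks whose span contains the span of $B$. Define
\[
\alpha=x_{\min B}-2K,\qquad \beta=x_{\max B}+3K,\qquad y_0=K+(d-1)X,\qquad y_1=y_0+X,\qquad t=y_1-K .
\]
The \emph{room} of $B$ is $[\alpha,\beta]\times[y_0,y_1]$, and its \emph{band} is $[\alpha,\beta]\times[t-K,t]$. A room of depth $1$ stands on the hall. Any other room stands on the ceiling of the room of the smallest enclosing block.

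For every wire of $B$, we cut a \emph{spike} out of the room, see Figure~\ref{fig:gadgets}(b). There are two kinds.
\begin{description}
\item[Splitter.] If $j$ is the middle wire of a fork, remove the cells of $[x_j-2,x_j]\times[t-K,y_1]$. Put
\[
u_j=(x_j,t-K),\qquad p_j=(x_j-2,t-K),\qquad T_j=\{p_j\}.
\]
\item[Regular spike.] For every other wire $i\in B$, remove the cells of $[x_i-2,x_i-1]\times[t,y_1]$ and of $[x_i-1,x_i]\times[t+1,y_1]$. Put
\[
u_i=(x_i,t+1),\qquad p_i=(x_i-1,t),\qquad T_i=\{p_i,(x_i-2,t)\}.
\]
\end{description}
A regular spike touches the band from above, while a splitter cuts the band in two. For both kinds,
\begin{equation}\label{eq:conflict}
\text{$u_i\notin T_i$, and every vertex of $T_i$ has distance at most $3$ to $u_i$.}
\end{equation}
We write $u_i^+$ and $u_i^-$ when we need to distinguish the upper and the lower part.

Finally, we attach terminals of length $8K$. Each wire $i\in B$ gets a \emph{vertical terminal}, which is an upward flush terminal translated by $(x_i,y_1)$. Its left wall continues the right side of the spike. The left wall of the room gets a \emph{horizontal terminal} with four hooks that points to the left and has the strip $\mathbb{R}\times[t-K,t]$. If $B$ is a fork, the right wall gets a second such terminal, pointing to the right.

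\begin{lemma}\label{lem:simple}
The shape $\polygon$ is a simple polyomino with $O(n)$ vertices and $O(n^3L^2)$ cells. The strip of wire $i$ meets $\polygon$ in a rectangle. The only vertices of $\polygon$ in this strip are $u_i^+$, $u_i^-$, and six locked corners.
\end{lemma}

\begin{proof}
Consider the upper part. A room and its horizontal terminals have $x$-coordinates between $x_{\min B}-10K-1$ and $x_{\max B}+11K+1$, and these terminals lie strictly between the heights $y_0$ and $y_1$. Blocks of equal depth have disjoint spans, and consecutive wires are $30K$ apart. So rooms of equal depth, together with their horizontal terminals, are disjoint.

The spike and the vertical terminal of wire $i$ have $x$-coordinates in $[x_i-2,x_i+K+2]$. This range meets no horizontal terminal, and it meets only the rooms whose span contains $i$. These rooms form a stack that starts on the hall and ends with the room of the block of $i$. Thus the vertical terminal touches nothing but its own room, and the strip runs unobstructed from the hall to the end of the cap. By construction, the vertices on this part of the strip are $u_i$ and three locked corners.

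Each terminal, and each room with its spikes removed, is a simple polygon. Starting from the hall, we can add these pieces one at a time so that each meets the previous union in a single boundary segment. This preserves simplicity. There are $O(n)$ rooms, spikes, and terminals, each with $O(1)$ vertices and at most $X^2$ cells.
\end{proof}

\subsubsection*{Visibility between the gadgets}

In every terminal of length $\lambda$, fix a \emph{probe}, a point on a wall of the neck at distance $\lambda/2$ from the base. In a horizontal terminal of the upper part we use the wall at height $t$. The probes of the lower part are obtained by the rotation.

\begin{lemma}\label{lem:probe}
Apart from locked corners, only the following vertices can see the probe of a terminal.
\begin{enumerate}
\item[(a)] For a vertical terminal of wire $i$: the vertices $u_i^+$ and $u_i^-$.
\item[(b)] For the horizontal terminal of a clause $B$: the vertices of $\bigcup_{i\in B}T_i$.
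\item[(c)] For a fork with root $i$, middle wire $j$, and third wire $k$: the vertices of $T_i\cup\{p_j\}$ for the horizontal terminal next to $i$, and the vertices of $\{u_j\}\cup T_k$ for the one next to $k$.
\end{enumerate}
Conversely, each listed vertex sees the entire neck of that terminal.
\end{lemma}

\begin{proof}
If a vertex sees a probe $z$, then the two sides of the spanned rectangle that meet at $z$ lie in $\polygon$. The maximal segment in $\polygon$ through $z$ perpendicular to the neck is a cross-section of the neck. So the vertex lies in the strip of the terminal, and (a) follows from Lemma~\ref{lem:simple}.

For a horizontal terminal, the maximal horizontal segment through $z$ starts in the cap. It ends at the opposite wall of the room for a clause, and at the splitter for a fork. The corresponding part of the strip is a rectangle in $\polygon$. The vertices of $\polygon$ in it are the four locked corners and the listed vertices. This gives (b) and (c).

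In every case the neck and the listed vertices lie in one rectangle in $\polygon$, which proves the converse.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The vertices of $\polygon$ can be computed in time polynomial in $n$ and $\log L$. By Lemmas~\ref{lem:twopage} and~\ref{lem:simple}, it remains to prove two implications.

\paragraph{If $\opt(\polygon)>3$, then the instance is satisfiable.}
Let $\guardset$ be a guard set with dispersion distance larger than $3$. By Lemma~\ref{lem:hook}, it contains no locked corner, so it contains a vertex from each list in Lemma~\ref{lem:probe}. By (a), we can choose $\sigma(i)$ for every wire $i$ such that $u_i^{\sigma(i)}\in\guardset$.

Consider a clause $B\in\Pi^s$. By (b), there is an $i\in B$ such that $T_i$ contains a guard. Then $u_i^s\notin\guardset$ by~\eqref{eq:conflict}, and thus $\sigma(i)\neq s$.

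Consider a fork in $\Pi^s$ with wires $i,j,k$ as in (c), and suppose that $\sigma(i)=s$. By~\eqref{eq:conflict}, $T_i$ contains no guard. The first list in (c) gives $p_j\in\guardset$, so $u_j^s\notin\guardset$. The second list now gives a guard in $T_k$, so $u_k^s\notin\guardset$. Hence $\sigma(j)\neq s$ and $\sigma(k)\neq s$.

\paragraph{If the instance is satisfiable, then $\opt(\polygon)\geq L$.}
Let $\sigma$ be a satisfying assignment. Place a guard on the corner $(0,K)$ of the hall and on every post. In the room of a block $B\in\Pi^s$, place the following guards, where coordinates refer to the room before any rotation.
\begin{enumerate}
\item The corners $(\alpha,y_0)$, $(\beta,y_0)$, and $(\beta,y_1)$, and the vertex $(x_i-2,y_1)$ for every $i\in B$.
\item At the regular spike of a wire $i$, the vertex $u_i$ if $\sigma(i)=s$, and $p_i$ otherwise.
\item At the splitter $j$ of a fork with root $i$, the vertex $p_j$ if $\sigma(i)=s$, and $u_j$ otherwise.
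\end{enumerate}

The hall is guarded, and the posts see all hooks, porches, and caps. The spikes divide a room into rectangles of full height and the regions below the spikes. Each rectangle of full height has a guard in its upper right corner. The region below a splitter is seen from $(\alpha,y_0)$. Below a regular spike, the rectangle $[x_i-1,x_i]\times[y_0,t+1]$ contains both $p_i$ and $u_i$, and hence a guard. The rectangle $[x_i-2,x_i-1]\times[y_0,t]$ is seen from $(\alpha,y_0)$, unless a splitter lies in between. In that case it is seen from $(\beta,y_0)$.

For the necks, we check that each list in Lemma~\ref{lem:probe} contains a guard. The vertex $u_i^{\sigma(i)}$ is a guard for every wire $i$. At a regular spike this is rule~2. At a splitter it follows from rule~3, because the root of a satisfied fork in $\Pi^s$ cannot have value $s$ if the middle wire does. A clause in $\Pi^s$ has a wire $i$ with $\sigma(i)\neq s$, and then $p_i$ is a guard. In a fork with $\sigma(i)\neq s$, the guards $p_i$ and $u_j$ serve the two lists. If $\sigma(i)=s$, then $\sigma(k)\neq s$, and the guards $p_j$ and $p_k$ serve them. So we have a guard set.

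Finally, round each guard to the nearest point of $K\mathbb{Z}^2$. This changes each coordinate by at most $2$. In the upper part, the guards at the spike and the vertical terminal of wire $i$ are rounded to five distinct points:
\[
(x_i,t)\text{ or }(x_i,t-K),\quad (x_i,y_1),\quad (x_i+K,y_1),\quad (x_i,y_1+\lambda),\quad (x_i+K,y_1+\lambda),
\]
where $\lambda$ is the length of the terminal. The other guards of a room and of its horizontal terminals are rounded to distinct points with $x$-coordinate $\alpha-8K$, $\alpha$, $\beta$, or $\beta+8K$. Modulo $30K$, these coordinates are $20K$, $28K$, $3K$, and $11K$. So the $x$-coordinate of a rounded guard determines its wire or its room. The lower part is symmetric and has negative $y$-coordinates. Thus no two guards are rounded to the same point, and any two guards differ by at least $K-4=L$ in some coordinate.
\end{proof}

The parameter $L$ may also grow with $n$, which gives the following.

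\begin{corollary}\label{cor:approx}
For every fixed $0<\varepsilon<1/2$, it is \NP-hard to approximate $\opt$ within a factor of $N^{1/2-\varepsilon}$ in simple polyominoes that are given as a list of $N$ cells. If they are given by $v$ vertices with binary coordinates, the same holds for the factor $2^{v^c}$, for every fixed $c$.
\end{corollary}

\begin{proof}
An approximation with a factor below $L/3$ decides \textsc{Two-Page Assignment}. By Lemma~\ref{lem:simple}, $N^{1/2-\varepsilon}=O(n^{3/2}L^{1-2\varepsilon})$, which is below $L/3$ for some $L$ polynomial in $n$. For the second claim, note that $v=O(n)$ does not depend on $L$. So we can choose $L>3\cdot2^{v^c}$ with polynomially many bits.
\end{proof}

\section{Hardness for simple polygons}\label{sec:polygons}

We now turn to the model of~\cite{FMRSS}. Polygons have rational coordinates and need not be orthogonal. Two points see each other if the segment between them lies in the polygon, and distances are Euclidean geodesic distances.

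\begin{theorem}\label{thm:polygons}
Consider simple polygons whose vertices have pairwise distance at least $1$. For every integer $L\geq4$, it is \NP-hard to distinguish $\opt\leq2$ from $\opt\geq L$. For every fixed rational $\ell>2$, deciding whether $\opt\geq\ell$ is \NP-complete.
\end{theorem}

\subsection{Adapting the gadgets}

We have to shorten all conflicts to distance $2$ and to control oblique lines of sight. We obtain a polygon $\slanted$ from $\polygon$ by three changes, which we again describe for the upper part.

\begin{description}
\item[Hooks.] Choose local coordinates in which the locked corner is the origin, the hook is $[-2,-1]\times[-1,1]$, and the hook is attached along the segment from its post $a=(-1,0)$ to $c=(-1,1)$. Replace the hook by the quadrilateral $a,h,b,c$, where $b=(-2,0)$ and $h=(-\frac{8}{13},-\frac{12}{13})$. We call $h$ its \emph{tip}.
\item[Regular spikes.] Add the triangle with corners $(x_i-2,y_1)$, $(x_i-2,t)$, and $p_i$ to the polygon. The point $(x_i-2,t)$ is no longer a vertex, and we set $T_i=\{p_i\}$.
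\item[Vertical terminals.] Increase their length to $\lambda=4KH$, where $H=2(K+nX)+4$. Note that the hall, the rooms, and the porches all lie in $\mathbb{R}\times[-H/2,H/2]$.
\end{description}

The proof of Lemma~\ref{lem:simple} shows that $\slanted$ is simple, and that the strip of a wire contains the same kinds of vertices as before. All vertices except the tips are integer points. The vertex closest to a tip $h$ in the plane is its post, and $|h-a|=1$. So all vertices have pairwise distance at least $1$.

\begin{lemma}\label{lem:hook2}
A guard set of $\slanted$ with dispersion distance larger than $2$ contains no locked corner.
\end{lemma}

\begin{proof}
The ray from $h$ through $a$ ends at $(-\frac{22}{17},\frac{12}{17})$, in the interior of the edge $bc$. So $h$ sees exactly the triangle spanned by this point, $h$, and $b$. Hence one of $a,h,b$ is a guard. Each of them is joined to the locked corner by a path through $a$ of length at most $2$.
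\end{proof}

\begin{lemma}\label{lem:probe2}
Lemma~\ref{lem:probe} holds for $\slanted$ under straight-line visibility.
\end{lemma}

\begin{proof}
The listed vertices still share a rectangle with the neck. We show that no further vertex is visible from a probe $z$.

Let $z$ lie in a vertical terminal. A segment in $\slanted$ from $z$ to a point outside the strip first passes through an end of the neck. Up to there, it moves at most $K$ horizontally and at least $\lambda/2-2>KH$ vertically. So it moves less than $1$ horizontally over a vertical distance of $H$. Now consider the points of $\slanted$ whose horizontal offset from the strip is strictly between $0$ and $1$. Each connected component of this set lies in a cap, in a hook, or in the union of hall, rooms, and porches. It therefore has height at most $H$, and the segment cannot reach offset $1$. The only vertices with an offset strictly between $0$ and $1$ are tips, and a tip sees only points of its own hook. This proves (a).

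Let $z=(\alpha-4K,t)$ lie in the left terminal of an upper room. A segment in $\slanted$ that starts at $z$ cannot ascend, since $z$ lies on the upper wall of the neck. If it leaves the neck, it descends at a rate of at most $K/(4K-2)<1/2$. If it goes to the left, it ends in the cap, less than $1/2$ below the strip, and meets only locked corners. If it goes to the right, it crosses the porch less than $1$ below the strip, and again meets only locked corners there. Since $\beta-\alpha+4K<X$, it descends by less than $X/2<t-y_0$ before it reaches the right wall. So it stays above the floor of the room.

In the room of a clause, the only vertices with $\alpha<x\leq\beta$ and $y_0<y\leq t$ are the $p_i$. This proves (b).

In the room of a fork, the only such vertices with $x\leq x_j-2$ are $p_i$ and $p_j$. A segment that continues beyond $x=x_j-2$ passes through or below $p_j$. The horizontal distance from $z$ to the splitter is at most $37K$, so the segment descends at a rate of at least $1/37$. From there on it is strictly below the band. The right wall has horizontal distance $69K$ from $z$, so the segment can meet it only at a depth of at least $69K/37>K+1$ below $t$. This is below the opening of the right terminal, and hence the segment meets no further vertex. The probe of the right terminal also has horizontal distance at most $37K$ from the splitter and $69K$ from the opposite wall, so the mirrored argument applies to it. This proves (c).
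\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:polygons}]
In $\slanted$, the distance between $p_i$ and $u_i$ is $\sqrt2$ at a regular spike and $2$ at a splitter. So~\eqref{eq:conflict} holds with $2$ in place of $3$. With Lemmas~\ref{lem:hook2} and~\ref{lem:probe2}, the first implication in the proof of Theorem~\ref{thm:main} now shows that the instance is satisfiable if $\opt(\slanted)>2$.

Conversely, given a satisfying assignment, place guards by the same rules as before. Each new hook is the union of the triangles $ahb$ and $abc$, and is seen from its post. The triangle added at a regular spike is seen from the guard $(x_i-2,y_1)$. The rest of $\slanted$ is covered by rectangles that contain a guard, as before. Since $\lambda$ is a multiple of $K$, the rounding argument is unchanged, and $\opt(\slanted)\geq L$.

It remains to show membership in \NP{} for fixed $\ell$. Coverage can be checked in polynomial time, and the vertex sequence of a shortest path in a simple polygon can be computed with rational arithmetic. Each segment of a shortest path between two guards has length at least $1$, so a path with at least $\ell$ segments is long enough. For any other path, we compare $\ell$ with a sum of a bounded number of square roots, which takes polynomial time.
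\end{proof}

\section{Conclusion and future work}

Without holes, the dispersive art gallery problem becomes hard immediately above the distance that can always be achieved, which is $3$ in polyominoes and $2$ in polygons. Unless $\textsf{P}=\NP$, no polynomial-time algorithm can guarantee more than the worst-case algorithms of~\cite{RS,FMRSS}, even if the optimum is promised to exceed an arbitrarily large constant.

We have not settled the question from~\cite{RS} of whether every polyomino with holes allows distance $3$. By Theorem~\ref{thm:two} and the upper bound in~\cite{RS}, the worst-case value is either $2$ or $3$.

Our reduction relies on large rooms and on hooks. Is the problem solvable in polynomial time in histograms, or in monotone polyominoes? Can the factor $N^{1/2-\varepsilon}$ in Corollary~\ref{cor:approx} be raised to $N^{1-\varepsilon}$?

\end{document}
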